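\documentclass[12pt]{amsart}

\usepackage{amsmath, amsfonts, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\DeclareMathOperator{\dv}{div}

\title[Noise-Induced Stabilization by Duality]{Noise-Induced Stabilization of Planar Flows by Duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Herzog and Mattingly that additive noise stabilizes the explosive equation $\dot z=az^{n+1}+F(z,\bar z)$, for any polynomial $F$ of degree at most $n$, and that the resulting stationary measure has finite moments exactly of the orders below $2n$. Their piecewise Lyapunov functions are replaced by two explicit barriers for the adjoint of the generator. The argument also shows that the invariant density is comparable to $(1+|z|)^{-2n-2}$ from both sides, and it gives exponential convergence in weighted total variation for every integrable weight.
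\end{abstract}

\maketitle

\section{Introduction}

In the two-part work \cite{HM1,HM2}, Herzog and Mattingly studied the equation
\begin{equation}\label{eqn:intro}
dz_t=(az_t^{n+1}+a_nz_t^n+\cdots+a_0)\,dt+\sigma\,dB_t,\qquad z_0\in\C,
\end{equation}
with $n\geq1$, complex coefficients, $a\neq0$, and $B_t$ a complex Brownian motion. For $\sigma=0$, some solutions reach infinity in finite time. They proved that for every $\sigma>0$ the process is non-explosive and converges to a unique, heavy-tailed equilibrium, and they determined which of its moments are finite. Earlier results on related planar systems can be found in \cite{AKM,BHW,BD,GHW,Sch}. The purpose of this paper is to reprove the theorem of \cite{HM2}, in full generality, from one short computation and classical local facts about elliptic and parabolic equations.

The proof in \cite{HM1,HM2}, the only one of the general case known to us, develops the method of \cite{AKM}. It divides a neighborhood of infinity into regions whose number grows with $n$, solves a Poisson equation in each, and patches the solutions into a Lyapunov function. The source of the difficulty is that a Lyapunov function tending to infinity must register the effect of the noise in a thin layer around each explosive trajectory, and the lower-order terms displace these layers.

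We will see that the layers never have to be located if one works with densities. In the coordinate $\xi=-1/(nz^n)$, the equation $\dot z=z^{n+1}$ reads $\dot\xi=1$. It therefore preserves area in the $\xi$-plane, which has density $r^{-2n-2}$ in the variable $z=re^{i\theta}$. The flow carries this measure out of a large disc of radius $N$ at a rate of only $O(N^{-n})$. The noise and the lower-order terms destroy the exact invariance, but the error can be given either sign by passing to
\[
r^{-2n-2}(1\pm Ku),\qquad u=\frac{\cos(n\theta)}{r},
\]
because $u$ decreases strictly along all nonzero trajectories of $\dot z=z^{n+1}$, the explosive ones included. An integration by parts then excludes explosion, the function $u$ bounds return times, and a comparison principle traps the invariant density between multiples of the two barriers.

Several ingredients come from earlier work. The density $r^{-2n-2}$ is derived formally in \cite[Section~2.1]{HM1}. In \cite[Section~7]{HM2}, the coordinate $1/z^n$ motivates conjugating the adjoint by this density. The resulting potential is shown there to be $O(r^{n-1})$, and the Feynman--Kac formula, together with the Lyapunov construction, gives a lower bound on the invariant density. The conclusions of \cite{HM2} also propose this coordinate for a pathwise approach. For a model with $n=1$, two-sided bounds on the density were obtained in \cite{GHW} by realizing the process as the projection of a linear equation to the Riemann sphere. Detecting explosion through bounded solutions of $Lh=\lambda h$, where $L$ is the generator, is a classical criterion \cite{Kha}. Proving non-explosion by cutoffs against a reference measure is familiar from the theory of Dirichlet forms; see \cite{GimT,Sta}. What we add is the corrector $u$, and the observation that with it these ideas prove the whole theorem.

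In Section~\ref{sec:prelim}, we state the results and the classical tools. In Section~\ref{sec:barriers}, we construct the barriers. Non-explosion is proved in Section~\ref{sec:flux}, and existence and uniqueness of the stationary measure in Section~\ref{sec:return}. Section~\ref{sec:optimal} bounds the density, which completes the proof of the main theorem. In Section~\ref{sec:conv}, we treat convergence in weighted norms, and Section~\ref{sec:conclusions} contains some closing remarks.

\section{Preliminaries}\label{sec:prelim}

As in \cite{HM2}, we consider the following generalization of \eqref{eqn:intro}:
\begin{equation}\label{eqn:sde}
dz_t=b(z_t)\,dt+\sigma\,dB_t,\qquad b(z)=az^{n+1}+F(z,\bar z).
\end{equation}
Here $n\geq1$ is an integer, $a\in\C\setminus\{0\}$, $\sigma>0$, and the real and imaginary parts of $B_t$ are independent standard Brownian motions. The function $F$ is a complex polynomial in $(z,\bar z)$ which is $O(|z|^n)$ at infinity, that is, of total degree at most $n$. Set $\tau_N=\inf\{t\geq0:|z_t|\geq N\}$. The solution is defined up to the time $\zeta=\lim_N\tau_N$, and it is \emph{non-explosive} if $\PP_z[\zeta=\infty]=1$ for every $z\in\C$. We write $P_tf(z)=\E_z[f(z_t);\,t<\zeta]$. Stationary measures are always probability measures.

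Our main goal is a new proof of the following result.

\begin{theorem}[{Herzog and Mattingly \cite[Theorem~2.2]{HM2}}]\label{thm:main}
The process \eqref{eqn:sde} is non-explosive and has exactly one stationary measure $\mu$. This measure is ergodic, has a smooth and everywhere positive Lebesgue density $\rho$, and satisfies
\[
\int_\C(1+|z|)^\gamma\,d\mu(z)<\infty\quad\Longleftrightarrow\quad\gamma<2n.
\]
\end{theorem}

The statement about moments will be read off from a pointwise estimate, whose lower half is \cite[Theorem~2.7]{HM2}.

\begin{theorem}\label{thm:density}
There are constants $c,C>0$ such that for all $z\in\C$
\[
c\,(1+|z|)^{-2n-2}\leq\rho(z)\leq C\,(1+|z|)^{-2n-2}.
\]
\end{theorem}

Although it is not needed for Theorem~\ref{thm:main}, we will also recover the convergence theorem of \cite{HM2}. For a measurable weight $w\colon\C\to[1,\infty)$, put $d_w(\nu_1,\nu_2)=\int w\,d|\nu_1-\nu_2|$. When $w\equiv1$, we denote this by $\|\nu_1-\nu_2\|_{TV}$.

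\begin{theorem}\label{thm:conv}
There are constants $C,\kappa>0$ such that for every probability measure $\nu$ on $\C$ and every $t>0$
\begin{equation}\label{eqn:ultra}
\nu P_t\leq C\,(t\wedge1)^{-8}\,\mu .
\end{equation}
Moreover, for every weight $w\in L^1(\mu)$, all probability measures $\nu_1,\nu_2$ and all $t\geq1$,
\[
d_w(\nu_1P_t,\nu_2P_t)\leq C\,\mu(w)\,e^{-\kappa t}\,\|\nu_1-\nu_2\|_{TV}.
\]
\end{theorem}

By \eqref{eqn:ultra}, any such $w$ is $\nu P_t$-integrable for all $t>0$. Taking $w=1+\beta|z|^\alpha$ with $\beta>0$ thus gives \cite[Theorem~2.3]{HM2} with $\Psi(z)=|z|^\alpha$, and extends its range from $0<\alpha<n$ to $0<\alpha<2n$.

\begin{remark}
If $\omega^n=a$, then $\omega z_t$ solves an equation of the form \eqref{eqn:sde} with leading coefficient $1$ and noise intensity $|\omega|\sigma$. We therefore take $a=1$ from now on.
\end{remark}

\subsection{Classical tools}
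We identify $\C$ with $\R^2$, regard $b$ as a vector field, and let $D_R=\{|z|<R\}$. Integrals with no measure indicated are Lebesgue integrals over $\C$. The generator and its formal adjoint are
\[
L\phi=\tfrac{\sigma^2}{2}\Delta\phi+b\cdot\nabla\phi,\qquad L^*m=\tfrac{\sigma^2}{2}\Delta m-\dv(mb).
\]
Besides It\^o's formula and the strong Markov property, we use the facts below. They hold for every smooth drift, whatever its behavior at infinity.

\begin{itemize}
\item[(E)] \emph{Elliptic theory} \cite[Chapters~3 and~6]{GT}, \cite{Hor}. Let $V\geq0$ and $f$ be smooth on $\C$. The equation $(V-L)\phi=f$ in $D_N$ has a solution in $C^2(\overline{D_N})$ vanishing on $\partial D_N$. Distributional solutions of $(V-L)\phi=f$ and of $L^*m=0$ are smooth. A nonnegative solution of $L^*m=0$ on $\C$ is either identically zero or everywhere positive.

\item[(P)] \emph{The backward equation.} For $0\leq f\in C_c^\infty(\C)$, the function $g(t,z)=P_tf(z)$ is smooth and solves $\partial_tg=Lg$ on $(0,\infty)\times\C$. (It is the bounded increasing limit of the solutions of the Cauchy--Dirichlet problems in $D_N$ \cite[Chapter~3]{Fri}, and $\partial_t-L$ is hypoelliptic \cite{Hor}.)

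\item[(H)] \emph{The parabolic Harnack inequality} \cite{AS,Mos}. For $R,M>0$ there is a constant $H=H(\sigma,R,M)\geq1$ with the following property. If $g\geq0$ is a smooth solution of $\partial_tg=\frac{\sigma^2}{2}\Delta g+v\cdot\nabla g$ on $(0,4)\times D_{2R}$, where $v$ is a smooth vector field with $|v|\leq M$, then
\[
g(1,0)\leq H\,g(t,y)\qquad\text{for }2\leq t\leq3,\ |y|\leq R.
\]
\end{itemize}

No result of \cite{HM1,HM2} is used in the proofs.

\section{The asymptotic operator and the construction of the barriers}\label{sec:barriers}

In polar coordinates, differentiation along the vector field $z^{n+1}$ is the operator
\[
T=r^{n+1}\cos(n\theta)\,\partial_r+r^n\sin(n\theta)\,\partial_\theta .
\]
This field has divergence $(2n+2)r^n\cos(n\theta)$, so the formal adjoint of $T$ is given by $T^*g=-Tg-(2n+2)r^n\cos(n\theta)\,g$. On $\C\setminus\{0\}$, define
\[
m_0=r^{-2n-2},\qquad u=r^{-1}\cos(n\theta).
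\]
Direct differentiation gives the relations on which the paper rests:
\begin{equation}\label{eqn:key}
T^*m_0=0,\qquad Tu=-r^{n-1}\big(\cos^2(n\theta)+n\sin^2(n\theta)\big)\leq-r^{n-1}.
\end{equation}

\begin{lemma}\label{lem:barriers}
There are constants $K,R_0\geq1$ and smooth positive functions $m_+,m_-$ on $\C$ such that, for $r\geq R_0$, we have $m_\pm=m_0(1\pm Ku)$ and
\begin{equation}\label{eqn:barriers}
Lu\leq-\tfrac12r^{n-1},\qquad L^*m_+\geq r^{-n-3},\qquad L^*m_-\leq-r^{-n-3}.
\end{equation}
Moreover, $L^*m_\pm=O(r^{-n-3})$ as $r\to\infty$.
\end{lemma}

\begin{proof}
We have $F=O(r^n)$ and $\dv F=O(r^{n-1})$. Hence, if $g$ is smooth on $\C\setminus\{0\}$ and homogeneous of degree $k$, then for $r\geq1$
\[
Lg=Tg+O(r^{k+n-1}),\qquad L^*g=T^*g+O(r^{k+n-1}).
\]
Apply this to $u$, $m_0$ and $m_0u$. Since $T^*m_0=0$, and so $T^*(m_0u)=-m_0Tu$, we get
\[
Lu=Tu+O(r^{n-2}),\qquad|L^*m_0|\leq Ar^{-n-3},\qquad L^*(m_0u)=-m_0Tu+O(r^{-n-4})
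\]
for some constant $A>0$. By \eqref{eqn:key}, $L^*(m_0u)=O(r^{-n-3})$, and there is $R_0\geq1$ such that
\[
Lu\leq-\tfrac12r^{n-1}\quad\text{and}\quad L^*(m_0u)\geq\tfrac12r^{-n-3}\qquad\text{for }r\geq R_0.
\]
The choice $K=2(A+1)$ now gives \eqref{eqn:barriers}. Enlarge $R_0$ so that $R_0\geq2K$. Then $|Ku|\leq\frac12$ for $r\geq R_0$, so the functions $m_0(1\pm Ku)$ extend from this set to smooth positive functions on $\C$.
\end{proof}

Note that $m_+$ and $m_-$ are both comparable to $(1+r)^{-2n-2}$ on $\C$. Since $m_->0$ everywhere and $L^*m_-<0$ outside $D_{R_0}$, we may also fix a constant $\lambda>0$ with
\begin{equation}\label{eqn:lambda}
(\lambda-L^*)m_->0\quad\text{on all of }\C.
\end{equation}

\section{The flux at infinity and non-explosion}\label{sec:flux}

We will pair the barriers with bounded functions, so we must first check that integrating by parts leaves no boundary term.

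\begin{definition}\label{def:flux}
A smooth function $m\colon\C\to\R$ has \textsc{no flux at infinity} if $m$ and $L^*m$ are integrable and
\[
\int m\,L\phi=\int\phi\,L^*m
\]
for every smooth $\phi$ such that $\phi$ and $L\phi$ are bounded.
\end{definition}

\begin{lemma}\label{lem:flux}
The functions $m_+$ and $m_-$ have no flux at infinity.
\end{lemma}

\begin{proof}
Let $m=m_\pm$. Both $m$ and $L^*m$ are integrable by Lemma~\ref{lem:barriers}. Take $\chi\in C_c^\infty(D_2)$ equal to $1$ on $D_1$, and set $\chi_N(z)=\chi(z/N)$. Since $\chi_Nm$ has compact support,
\[
\int\chi_Nm\,L\phi=\int\phi\,\chi_NL^*m+\int\phi\,\Big[\sigma^2\nabla\chi_N\cdot\nabla m+\tfrac{\sigma^2}{2}m\Delta\chi_N-m\,b\cdot\nabla\chi_N\Big].
\]
The bracket is supported in $\{N\leq r\leq2N\}$, where $m=O(N^{-2n-2})$, $\nabla m=O(N^{-2n-3})$ and $b=O(N^{n+1})$. Its first two terms are thus $O(N^{-2n-4})$ and its last is $O(N^{-n-2})$, so the final integral is $O(N^{-n})$. Let $N\to\infty$, using dominated convergence in the other two integrals.
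\end{proof}

The test functions $\phi$ will come from the Feynman--Kac formula, in a form which does not presuppose non-explosion.

\begin{lemma}\label{lem:FK}
Let $V$ be smooth, bounded and everywhere positive, and let $f$ be smooth with $0\leq f\leq MV$ for some constant $M$. Then
\[
\phi(z)=\E_z\int_0^\zeta f(z_t)\,e^{-\int_0^tV(z_s)\,ds}\,dt
\]
is smooth, $0\leq\phi\leq M$, and $(V-L)\phi=f$. In particular, $L\phi$ is bounded.
\end{lemma}

\begin{proof}
The bound on $\phi$ holds because $\int_0^\zeta V(z_t)e^{-\int_0^tV(z_s)ds}\,dt\leq1$. Let $\phi_N$ solve $(V-L)\phi_N=f$ in $D_N$ with zero boundary values. By It\^o's formula, $\phi_N$ is given by the same expression as $\phi$, with $\tau_N$ in place of $\zeta$. Hence $\phi_N\uparrow\phi$ boundedly, so $(V-L)\phi=f$ in the sense of distributions, and $\phi$ is smooth by (E).
\end{proof}

\begin{proposition}\label{prop:nonexp}
The process \eqref{eqn:sde} is non-explosive.
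\end{proposition}

\begin{proof}
Let $h(z)=\E_ze^{-\lambda\zeta}$. For $V=f=\lambda$, the function $\phi$ of Lemma~\ref{lem:FK} is $1-h$. Thus $h$ is smooth, $0\leq h\leq1$, and $Lh=\lambda h$. By Lemma~\ref{lem:flux},
\[
\int h\,(\lambda-L^*)m_-=\int m_-\,(\lambda-L)h=0.
\]
Since $h$ is continuous and nonnegative, \eqref{eqn:lambda} forces $h(z)=0$ for every $z$.
\end{proof}

\begin{remark}
The noise entered this argument only through the regularity of $h$. For $\dot z=z^{n+1}$, the function $h$ also vanishes almost everywhere, but it is positive on the $n$ explosive rays. Ellipticity rules out such an exceptional set without our having to find it.
\end{remark}

\section{Return times and the stationary measure}\label{sec:return}

Since $u$ is bounded at infinity, the inequality for $Lu$ in \eqref{eqn:barriers} could not by itself exclude explosion. With Proposition~\ref{prop:nonexp} in hand, however, boundedness makes the resulting estimates uniform in the initial condition. Let $S_R=\inf\{t\geq0:|z_t|\leq R\}$.

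\begin{lemma}\label{lem:return}
For all $R\geq R_0$ and $z\in\C$, we have $\E_zS_R\leq4R^{-n}$.
\end{lemma}

\begin{proof}
We may assume $|z|>R$. Let $N>|z|$ and $\upsilon=S_R\wedge\tau_N\wedge t$. By It\^o's formula and \eqref{eqn:barriers},
\[
\tfrac12R^{n-1}\,\E_z\upsilon\leq u(z)-\E_zu(z_\upsilon)\leq2/R.
\]
As $N,t\to\infty$, we have $\upsilon\uparrow S_R$ by Proposition~\ref{prop:nonexp}.
\end{proof}

\begin{proposition}\label{prop:stationary}
There is a unique stationary measure $\mu$, and it is ergodic. For some $\epsilon\in(0,1)$, all probability measures $\nu_1,\nu_2$ and all $t\geq0$,
\begin{equation}\label{eqn:TV}
\|\nu_1P_t-\nu_2P_t\|_{TV}\leq(1-\epsilon)^{\lfloor t/3\rfloor}\|\nu_1-\nu_2\|_{TV}.
\end{equation}
Furthermore, $\mu$ has a smooth positive density $\rho$, which solves $L^*\rho=0$ and has no flux at infinity.
\end{proposition}

\begin{proof}
We follow Doeblin's classical argument. Fix $R\geq\max(R_0,8)$, so that $\PP_z[S_R\leq1]\geq\frac12$ for all $z$ by Lemma~\ref{lem:return}. For $0\leq f\in C_c^\infty(\C)$, the strong Markov property, (P) and (H) give
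\[
P_3f(z)\geq\E_z\big[(P_{3-S_R}f)(z_{S_R});\,S_R\leq1\big]\geq\frac1{2H}\,P_1f(0).
\]
Hence $P_3(z,\cdot)\geq\epsilon P_1(0,\cdot)$ for every $z$, with $\epsilon=1/(2H)$. So $P_3$ contracts the total variation distance between probability measures by the factor $1-\epsilon$. This proves \eqref{eqn:TV} and shows that $P_3$ fixes a unique probability measure $\mu$. Since $P_3$ also fixes $\mu P_t$, we have $\mu P_t=\mu$ for all $t$. By \eqref{eqn:TV}, $P_t1_E\to\mu(E)$ pointwise for each Borel set $E$. Invariant sets therefore have measure $0$ or $1$, and $\mu$ is ergodic.

Now let $\phi$ be smooth with $\phi$ and $L\phi$ bounded. It\^o's formula and non-explosion give $P_1\phi-\phi=\int_0^1P_sL\phi\,ds$. Integrating against $\mu$, we obtain
\begin{equation}\label{eqn:inf}
\int L\phi\,d\mu=0.
\end{equation}
In particular, $L^*\mu=0$ in the sense of distributions. By (E), $\mu$ has a smooth and everywhere positive density $\rho$ with $L^*\rho=0$. Then \eqref{eqn:inf} says precisely that $\rho$ has no flux at infinity.
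\end{proof}

\section{Optimal bounds on the invariant density}\label{sec:optimal}

The three functions $m_+$, $\rho$ and $m_-$ have no flux at infinity, and hence neither do their linear combinations. On this class we have a comparison principle.

\begin{lemma}\label{lem:comparison}
Let $V$ be smooth, bounded and everywhere positive. If $m$ has no flux at infinity and $(V-L^*)m\geq0$ on $\C$, then $m\geq0$.
\end{lemma}

\begin{proof}
Let $0\leq f\in C_c^\infty(\C)$. Then $f/V$ is bounded, so Lemma~\ref{lem:FK} provides a smooth $\phi\geq0$ with $(V-L)\phi=f$ and with $\phi$ and $L\phi$ bounded. Therefore
\[
\int mf=\int m\,(V-L)\phi=\int\phi\,(V-L^*)m\geq0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Choose a smooth function $V$ with $0<V\leq\lambda$ such that
\[
V=\lambda\quad\text{for }r\leq R_0,\qquad V(\rho+m_+)\leq r^{-n-3}\quad\text{for }r\geq2R_0.
\]
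For instance, use a cutoff to interpolate between $\lambda$ and $\lambda/(1+\lambda r^{n+3}(\rho+m_+))$. Then $(V-L^*)m_-$ is positive everywhere, by \eqref{eqn:lambda} when $r\leq R_0$ and by \eqref{eqn:barriers} when $r\geq R_0$. For $r\geq2R_0$, \eqref{eqn:barriers} also gives
\[
(V-L^*)m_+\leq0<V\rho\leq r^{-n-3}\leq(V-L^*)m_-.
\]
On the compact set $\{r\leq2R_0\}$, the function $(V-L^*)m_+$ is bounded, while $V\rho$ and $(V-L^*)m_-$ lie between positive constants. Since $V\rho=(V-L^*)\rho$, there are thus $c,C>0$ such that
\[
c\,(V-L^*)m_+\leq(V-L^*)\rho\leq C\,(V-L^*)m_-\quad\text{on all of }\C.
\]
Applying Lemma~\ref{lem:comparison} to $\rho-cm_+$ and to $Cm_--\rho$ yields $cm_+\leq\rho\leq Cm_-$. Both barriers are comparable to $(1+r)^{-2n-2}$, so the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Propositions~\ref{prop:nonexp} and~\ref{prop:stationary} give everything except the statement about moments. By Theorem~\ref{thm:density}, $\int(1+|z|)^\gamma\,d\mu$ is finite exactly when $\int_0^\infty(1+r)^{\gamma-2n-2}\,r\,dr$ is finite, that is, when $\gamma<2n$.
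\end{proof}

\section{Convergence in weighted total variation}\label{sec:conv}

To prove Theorem~\ref{thm:conv}, we first bound the transition probabilities from points of a disc, with a constant that is polynomial in its radius. Lemma~\ref{lem:return} then removes the restriction on the starting point.

\begin{lemma}\label{lem:local}
There is a constant $C_1$ such that for all $R\geq1$ and $0\leq f\in C_c^\infty(\C)$,
\[
P_sf(z)\leq C_1R^{8n}\mu(f)\qquad\text{whenever }|z|\leq R\text{ and }s\geq R^{-2n-2}.
\]
\end{lemma}

\begin{proof}
Let $\ell=R^{-n-1}$ and $g(t,y)=(P_{s+(t-1)\ell^2}f)(z+\ell y)$. By (P), $g$ solves the equation in (H) on $(0,4)\times D_2$, with drift $v(y)=\ell\,b(z+\ell y)$. This drift is bounded independently of $R$ and $z$. Hence, with $H$ independent of $R$, $z$, $s$ and $f$,
\[
P_sf(z)\leq H\,P_{s+\ell^2}f(x)\qquad\text{for }|x-z|\leq\ell.
\]
Integrating in $x$ against $\mu$ and using stationarity, we get $P_sf(z)\,\mu(z+D_\ell)\leq H\mu(f)$. By Theorem~\ref{thm:density}, there is a constant $c'>0$ with
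\[
\mu(z+D_\ell)\geq c'\ell^2R^{-2n-2}=c'R^{-4n-4}\geq c'R^{-8n}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
Fix $0\leq f\in C_c^\infty(\C)$, and let $Q=\sup_{0<t\leq1}t^8\|P_tf\|_\infty$, which is finite. Set $\Lambda=\max(R_0^n,2^{12})$. Given $t\in(0,1]$, define $R\geq R_0$ by $R^n=\Lambda/t$. Then $R^{-2n-2}\leq t/2$, and Lemma~\ref{lem:return} gives $\PP_z[S_R>t/2]\leq8/\Lambda\leq2^{-9}$ for all $z$. By the strong Markov property at $S_R\wedge(t/2)$ and Lemma~\ref{lem:local},
\begin{align*}
P_tf(z)&=\E_z\big[(P_{t-S_R}f)(z_{S_R});\,S_R\leq t/2\big]+\E_z\big[(P_{t/2}f)(z_{t/2});\,S_R>t/2\big]\\
&\leq C_1\Lambda^8t^{-8}\mu(f)+2^{-9}(t/2)^{-8}Q.
\end{align*}
Multiplying by $t^8$ and taking suprema gives $Q\leq C_1\Lambda^8\mu(f)+Q/2$. With $C_2=2C_1\Lambda^8$, we conclude that $P_t(z,\cdot)\leq C_2t^{-8}\mu$ for all $z$ and all $t\in(0,1]$. This proves \eqref{eqn:ultra} for $t\leq1$, and the case $t>1$ follows from $\nu P_t=(\nu P_{t-1})P_1$.

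Finally, let $t\geq1$ and $\eta=\nu_1P_{t-1}-\nu_2P_{t-1}$. As measures,
\[
|\nu_1P_t-\nu_2P_t|=|\eta P_1|\leq|\eta|P_1\leq C_2\|\eta\|_{TV}\,\mu.
\]
Integrate $w$ against both sides and bound $\|\eta\|_{TV}$ by \eqref{eqn:TV}.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

The stabilization of \eqref{eqn:sde} rests on the two properties of the leading-order flow recorded in \eqref{eqn:key}. The flow preserves a measure whose outward flux through large circles tends to zero, and it admits a strictly decreasing function which is bounded at infinity. The lower-order terms entered only through the bounds $F=O(r^n)$ and $\dv F=O(r^{n-1})$. Theorems~\ref{thm:main}, \ref{thm:density} and~\ref{thm:conv} therefore hold, with the same proofs, for every smooth $F$ satisfying these bounds.

We have bypassed, and not reproved, the auxiliary result \cite[Theorem~2.5]{HM2} on Lyapunov pairs with prescribed growth. Its proof describes how the process leaves the neighborhood of an explosive trajectory, about which our argument says nothing. We have also made no attempt to optimize the power of $t$ in \eqref{eqn:ultra} or to track the dependence of the constants on $\sigma$. It would be interesting to determine the limiting behavior of $|z|^{2n+2}\rho(z)$ along rays, and to find explosive systems in higher dimensions which have an analogue of \eqref{eqn:key}.

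\end{document}
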